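\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Markov uniqueness for dissections]{Frieze patterns from polygon dissections and the uniqueness of generalized Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Frieze pattern, Galois conjugate, Markov number, polygon dissection, uniqueness conjecture}
\subjclass[2020]{05E99, 11D25, 11J06, 13F60}

\begin{abstract}
Markov numbers are entries of Conway--Coxeter frieze patterns, and the uniqueness conjecture of Frobenius says that a Markov triple is determined by its largest member. If triangulations are replaced by dissections into triangles and $d$-gons, one obtains instead solutions of
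$x^2+y^2+z^2+k(xy+yz+zx)=(3+3k)xyz$ with $k=2\cos(\pi/d)$.
We prove the uniqueness conjecture for this equation for all but finitely many $d$, namely for every $d\ge 1000$. The main step is that two generalized Markov polynomials, whatever their degrees, agree at fewer than $40$ points of the interval $[\sqrt2,2]$. We also show that uniqueness holds for every $k\ge0$ which is not integral over $\Z[1/6]$, and that it fails for a dense set of real $k\ge1$. The classical conjecture is the case $k=0$, and is not settled here.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Conway and Coxeter \cite{CC} showed that frieze patterns of positive integers correspond to triangulations of polygons. Each entry of the pattern belongs to a pair of vertices, and by Broline, Crowe and Isaacs \cite{BCI} it counts certain sequences of triangles. Bessenrodt, Holm and J\o rgensen \cite{BHJ} extended this count to $d$-angulations and obtained patterns whose diamonds have determinant $0$ or $1$. Later, Holm and J\o rgensen found that all diamonds have determinant $1$ if a $d$-gon is given the weight
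$$\lambda_d=2\cos(\pi/d).$$

\begin{Theorem}[\cite{HJ}]\label{thm:HJ}
Let a convex polygon be dissected into smaller polygons. At each vertex, add up the weights of the pieces incident to it. The resulting sequence, repeated periodically, is the second row of a frieze pattern of positive real numbers.
\end{Theorem}

For example, glue triangles to two adjacent sides of a square. With $s=\lambda_4=\sqrt2$, the dissected hexagon gives the pattern
$$
\begin{array}{cccccccccccccc}
\cdots & & 1 & & 1 & & 1 & & 1 & & 1 & & 1 & \cdots\\
 & 1 & & 2+s & & 1 & & 1+s & & s & & 1+s & & \\
\cdots & & 1+s & & 1+s & & s & & 1+s & & 1+s & & s & \cdots\\
 & 1+s & & s & & 1+s & & 1 & & 2+s & & 1 & & \\
\cdots & & 1 & & 1 & & 1 & & 1 & & 1 & & 1 & \cdots
\end{array}
$$

The best known open problem about the entries of frieze patterns is older than the patterns themselves. A Markov triple is a solution of $x^2+y^2+z^2=3xyz$ in positive integers. Its members are entries of the frieze patterns of certain triangulations, see Propp \cite{Propp}. The uniqueness conjecture, which goes back to Frobenius \cite{Frobenius}, states that a Markov triple is determined up to order by its largest member. It is known when this member is a prime power \cite{Button}, \cite{Schmutz}; the book \cite{Aigner} describes its history.

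The purpose of this paper is to solve the corresponding problem for dissections into triangles and $d$-gons, when $d$ is large. Here the Markov equation becomes
\begin{equation}\label{eq:markov}
x^2+y^2+z^2+k(xy+yz+zx)=(3+3k)xyz
\end{equation}
with $k=\lambda_d$. For any real $k\ge0$, a positive solution $(x,y,z)$ yields another one if $z$ is replaced by
\begin{equation}\label{eq:move}
z'=\frac{x^2+kxy+y^2}{z}=(3+3k)xy-k(x+y)-z,
\end{equation}
and similarly for $x$ and $y$. We call the solutions obtained from $(1,1,1)$ by these moves the {\em $k$-Markov triples}, and we say that {\em uniqueness holds for $k$} if each of them is determined up to order by its largest member. The first move produces $2+k$, which is the entry $2+s$ in the example above.

The relation \eqref{eq:move} with $k=\lambda_d$ is due to Chekhov and Shapiro \cite{CS}. For integers $k\ge0$, Gyoda and Matsushita \cite{GM} showed that the $k$-Markov triples are all the positive integer solutions of \eqref{eq:markov}, and that the $2$-Markov triples consist of the squares of the members of the Markov triples. Thus the classical conjecture is the case $k=0$, and also the limiting case $k=2$ of the sequence $\lambda_3,\lambda_4,\ldots$. Our main result is the following.

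\begin{Theorem}\label{thm:main}
Uniqueness holds for $k=\lambda_d$ for every integer $d\ge1000$.
\end{Theorem}

In Section \ref{sec:dissections} we express this in terms of friezes. We also recall that the members of the $k$-Markov triples are the values at $k$ of polynomials $m_{p/q}$ of degree $p+q-1$, indexed by the reduced fractions in $[0,1]$. If two of these polynomials agree at $\lambda_d$, then they agree at all its Galois conjugates. On its own this only excludes coincidences between polynomials of small degree. The next theorem removes the dependence on the degree. It is proved in Section \ref{sec:uniqueness}, using estimates from Section \ref{sec:estimates}.

\begin{Theorem}\label{thm:zeros}
Let $p/q$ and $p'/q'$ be different reduced fractions in $[0,1]$. Then $m_{p/q}-m_{p'/q'}$ has fewer than $40$ zeros in $[\sqrt2,2]$, counted with multiplicity. Consequently, uniqueness holds for every algebraic number $k\ge0$ with at least $40$ conjugates in $[\sqrt2,2]$.
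\end{Theorem}

In the final Section \ref{sec:other} we consider other parameters. Part (b) below shows that some arithmetic hypothesis on $k$ is necessary: each $\lambda_d$ is a limit of parameters for which uniqueness fails.

\begin{Theorem}\label{thm:other}
\leavevmode
\begin{enumerate}
\item[(a)] Uniqueness holds for every real $k\ge0$ which is not integral over $\Z[1/6]$. In particular, it holds for every rational $k\ge0$ whose denominator has a prime factor greater than $3$.
\item[(b)] The real numbers $k\ge1$ for which uniqueness fails are dense in $[1,\infty)$.
\end{enumerate}
\end{Theorem}

These results say nothing about integers $k$, which have no other conjugates. So they do not prove the conjecture of Frobenius. We have not tried to optimize the constants $40$ and $1000$.

Earlier work on uniqueness for \eqref{eq:markov} concerns integers $k$. The case $k=1=\lambda_3$ was studied by Banaian and Sen \cite{BS}. Gyoda and Maruyama \cite{GMar} considered the uniqueness conjecture for all integers $k\ge0$ and proved it for triples whose largest member is prime, and for certain prime powers. As far as we know, uniqueness for all triples had not been proved for any algebraic integer $k$. There are also results for generic parameters. Labb\'e, Lapointe and Steiner \cite{LLS} showed that certain $q$-analogues of the Markov numbers are distinct as polynomials. McShane and Parlier \cite{MP} showed that the simple closed geodesics of a Baire generic hyperbolic surface have distinct lengths, while coincidences occur on a dense set of surfaces. Theorem \ref{thm:other}(b) is an analogue of the latter fact.

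Our proofs use three known ideas. Zagier \cite{Zagier} observed that the Markov recursion becomes almost additive after applying an inverse hyperbolic cosine, Bowditch \cite{Bowditch} studied its growth for complex values, and McShane and Rivin \cite{MR} interpreted the resulting function as a norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dissections and generalized Markov numbers}
\label{sec:dissections}

This section explains how \eqref{eq:markov} arises from dissections and fixes the notation. The construction is a polygon version of the one in \cite{CS} for a sphere with one puncture and three orbifold points of order $d$.

We view the frieze pattern of Theorem \ref{thm:HJ} as a function $f$ on pairs of distinct vertices. It is the unique positive function which restricts on each piece to the distance function of a regular polygon with unit sides and which satisfies the Ptolemy relation
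$$f(a,c)f(b,e)=f(a,b)f(c,e)+f(a,e)f(b,c)$$
for all vertices $a,b,c,e$ in cyclic order; see \cite{HJ}, \cite{CJ}.

Fix $d\ge3$. Start with a triangle, glue a $d$-gon to each of its sides, then a triangle to each free side, and continue alternately. This gives a dissection $\cD$ of a polygon with infinitely many vertices. (If $d=3$, we still distinguish the two kinds of pieces.) Any two vertices lie in a finite subpolygon which is a union of pieces, so $f$ is defined on all pairs of vertices. It is invariant under all symmetries of $\cD$. Let $\Gamma$ be the group of symmetries generated by the rotations of the $d$-gons. It acts simply transitively on the triangles.

\begin{Definition}
A $\Gamma$-invariant dissection with the same vertices as $\cD$ is called {\em admissible} if
\begin{itemize}
\item[(i)] every diagonal separates a triangle from a $d$-gon;
\item[(ii)] $\Gamma$ acts simply transitively on the triangles;
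\item[(iii)] the stabilizer of each $d$-gon acts on it as its group of rotations.
\end{itemize}
The {\em triple} of the dissection consists of the values of $f$ on the sides of a triangle.
\end{Definition}

An admissible dissection has three orbits of $d$-gons, and each triangle is adjacent to one $d$-gon from each orbit. Choose an orbit. Each of its $d$-gons forms a $2d$-gon together with the adjacent triangles. In each of these $2d$-gons, replace the inscribed $d$-gon by the one spanned by the other $d$ vertices. This operation is called a {\em flip}. Its result is again admissible.

\begin{Proposition}\label{prop:flip}
A flip changes the triple by the move \eqref{eq:move} with $k=\lambda_d$. Hence the triples of the dissections obtained from $\cD$ by flips are precisely the $\lambda_d$-Markov triples.
\end{Proposition}

\begin{proof}
Let $a,a',b,b',c$ be consecutive vertices of one of the $2d$-gons, where $a,b,c$ belong to the old $d$-gon. By (iii) we can write
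$$x=f(a,a')=f(b,b'),\quad y=f(a',b)=f(b',c),\quad z=f(a,b)=f(b,c).$$
On the old $d$-gon, $f/z$ is a frieze with constant second row, with value $t$ say. Its entries are given by $u_0=0$, $u_1=1$, $u_{j+1}=tu_j-u_{j-1}$. The conditions $u_1,\ldots,u_{d-1}>0$ and $u_d=0$ force $t=\lambda_d$, so $f(a,c)=\lambda_dz$.

The Ptolemy relation says that the quantities $f(i,j)/(f(b,i)f(b,j))$ are additive along the fan at $b$. Applied to the vertices $a',a,c,b'$, this gives
$$\frac{f(a',b')}{xy}=\frac{x}{yz}+\frac{\lambda_d}{z}+\frac{y}{xz},$$
which is \eqref{eq:move}. The last assertion follows since $\cD$ has the triple $(1,1,1)$.
\end{proof}

We now index these numbers in the usual way. Let $V$ be the set of vectors $v=(p,q)$ with coprime integer coordinates $p,q\ge0$. We identify $v$ with the fraction $p/q$ and set $n(v)=p+q$. Two vectors in $V$ are {\em neighbours} if their determinant is $\pm1$. A cone spanned by neighbours $u,w$ can be {\em split} along the vector $u+w$, and every element of $V$ is reached by repeatedly splitting the first quadrant. Each $v\in V$ with $n(v)\ge2$ is the sum of a unique pair of neighbours. If $n(v)\ge3$, we can name them so that
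\begin{equation}\label{eq:parents}
v=u+w,\qquad u=w+s,\qquad u,w,s\in V.
\end{equation}

\begin{Definition}
The {\em generalized Markov polynomials} $m_v\in\Z[k]$ are defined by $m_{0/1}=m_{1/0}=1$, $m_{1/1}=k+2$ and, in the situation of \eqref{eq:parents},
$$m_v=(3+3k)m_um_w-k(m_u+m_w)-m_s.$$
\end{Definition}

\begin{Example}
The next three polynomials are
\begin{align*}
m_{1/2}&=2k^2+6k+5,\\
m_{1/3}&=4k^3+18k^2+26k+13,\\
m_{2/3}&=6k^4+34k^3+74k^2+74k+29.
\end{align*}
They take the values $5,13,29$ at $k=0$, and $25,169,841$ at $k=2$.
\end{Example}

Clearly $m_{p/q}=m_{q/p}$. By \eqref{eq:move} we also have
\begin{equation}\label{eq:product}
m_vm_s=m_u^2+km_um_w+m_w^2.
\end{equation}
For $k\ge0$ it follows inductively that $m_v>m_u>m_w\ge1$. Up to order, the $k$-Markov triples are $(1,1,1)$ and the triples $(m_u,m_w,m_{u+w})$ for neighbours $u,w$. Therefore uniqueness holds for $k$ if the numbers $m_v(k)$ are pairwise different for $v$ in
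$$V_0=\{(p,q)\in V\mid p\le q\}.$$
The converse is also true. Indeed, repeatedly applying \eqref{eq:move} to the largest member of a triple retraces its path from $(1,1,1)$, so different elements of $V_0$ give different triples.

By Proposition \ref{prop:flip}, Theorem \ref{thm:main} thus has the following meaning. For $d\ge1000$, a dissection obtained from $\cD$ by flips is determined, up to a symmetry of $\cD$, by the largest value of the frieze on its diagonals.

It is convenient to work with the polynomials $T_v=(3+3k)m_v-k$. They satisfy
\begin{equation}\label{eq:T}
T_{0/1}=T_{1/0}=2k+3,\qquad T_{1/1}=3k^2+8k+6,\qquad T_v=T_uT_w-T_s-A,
\end{equation}
where $A=k(k+2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for complex parameters}
\label{sec:estimates}

In this section we compare $T_v$ and $T_{v'}$ for complex $k$. What matters is that the error in the comparison depends only on $v-v'$, and not on the sizes of $v$ and $v'$.

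Let $\ell$ be a complex number with $\re\ell\ge\log4$. We set $\omega=e^\ell$ and $r=|\omega|\ge4$, and we define $k$ by
$$2k+3=\omega+\omega^{-1}.$$
Then
\begin{equation}\label{eq:AT}
\begin{split}
4A&=\omega^2-2\omega-1-2\omega^{-1}+\omega^{-2},\\
4T_{1/1}&=3\omega^2-2\omega+9-2\omega^{-1}+3\omega^{-2}.
\end{split}
\end{equation}
In particular, $|A|\le0.4\,r^2$.

\begin{Definition}
For $v\in V$, let $\omega_v$ be a solution of $\omega_v+\omega_v^{-1}=T_v$ with $|\omega_v|\ge1$. If $v$ is the sum of the neighbours $u$ and $w$, we set
$$\theta_v=\frac{\omega_v}{\omega_u\omega_w},\qquad
\varepsilon_v=T_v-\omega_u\omega_w-(\omega_u\omega_w)^{-1}.$$
\end{Definition}

Note that $\omega_{0/1}=\omega_{1/0}=\omega$, and that
\begin{equation}\label{eq:epstheta}
\varepsilon_v=(\theta_v-1)(\omega_u\omega_w-\omega_v^{-1}).
\end{equation}
We write $\Log$ for the principal branch of the logarithm.

\begin{Lemma}\label{lem:start}
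We have $|\frac43\theta_{1/1}-1|\le0.383$, and
$$|\omega_{1/1}|\ge0.46\,r^2,\qquad |\varepsilon_{1/1}|\le0.53\,r^2,\qquad |\Log(\tfrac43\theta_{1/1})|\le 2/r.$$
\end{Lemma}

\begin{proof}
By \eqref{eq:AT} and $r\ge4$,
$$\Big|\frac{4T_{1/1}}{3\omega^2}-1\Big|\le\frac2{3r}+\frac3{r^2}+\frac2{3r^3}+\frac1{r^4}\le\frac{1.475}{r}.$$
So $|T_{1/1}|\ge7.5$ and $|\omega_{1/1}|\ge6.5$. As $\omega_{1/1}=T_{1/1}-\omega_{1/1}^{-1}$, it follows that
$$|\tfrac43\theta_{1/1}-1|\le\frac{1.475}r+\frac{4}{19.5\,r^2}\le\frac{1.53}{r}\le0.383.$$
This gives the bound for $\omega_{1/1}$. It also gives the bound for the logarithm, since $|\Log(1+y)|\le1.3|y|$ for $|y|\le0.383$. Finally, the bound for $\varepsilon_{1/1}$ follows from
$4\varepsilon_{1/1}=-\omega^2-2\omega+9-2\omega^{-1}-\omega^{-2}$.
\end{proof}

\begin{Lemma}\label{lem:growth}
Let $v\in V$ and $n=n(v)$. Then the following hold.
\begin{enumerate}
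\item[(a)] $|\omega_v|\ge1.5\,(0.55\,r)^n$.
\item[(b)] If $n\ge2$, then $|\varepsilon_v|\le0.57\,r^2$.
\item[(c)] If $n\ge3$, then $|\theta_v-1|\le\frac13$ and $|\Log\theta_v|\le0.33\,r^2(0.55\,r)^{-n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear, and $n=2$ follows from Lemma \ref{lem:start}. Let $n\ge3$, and let $u,w,s$ be as in \eqref{eq:parents}. From \eqref{eq:T} we get
$$\varepsilon_v+A=\frac{\omega_u}{\omega_w}+\frac{\omega_w}{\omega_u}-\omega_s-\omega_s^{-1}
=(\theta_u-1)\Big(\omega_s-\frac{\omega_w}{\omega_u}\Big).$$
Together with \eqref{eq:epstheta} for $u$, this gives the recursion
$$\varepsilon_v=-A+\frac{\omega_s\omega_u-\omega_w}{\omega_w\omega_s\omega_u-1}\,\varepsilon_u.$$
A vector with coordinate sum $1$ has $|\omega_\bullet|=r\ge4$. By induction, any other of the vectors $u,w,s$ has $|\omega_\bullet|\ge7$, and this applies to $u$. So the fraction has absolute value at most $(\frac14+\frac1{28})/(1-\frac1{112})<0.29$. Hence
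$$|\varepsilon_v|\le(0.4+0.29\cdot0.57)\,r^2\le0.57\,r^2,$$
which is (b).

Set $P=|\omega_u\omega_w|$. By induction, $P\ge2.25\,(0.55\,r)^n$. We also have $P\ge0.46\,r^3>29$. For $n=3$ this follows from Lemma \ref{lem:start}, and for $n\ge4$ from the previous bound. Now \eqref{eq:epstheta} yields
$$|\theta_v-1|\le\frac{0.57\,r^2}{P-1}\le\frac{0.6\,r^2}{P}\le\frac{0.6}{0.46\,r}<\frac13.$$
Thus $|\omega_v|\ge\frac23P$, which proves (a). Since $|\Log(1+y)|\le1.22|y|$ for $|y|\le\frac13$, we obtain $|\Log\theta_v|\le0.732\,r^2/P$, which proves (c).
\end{proof}

By part (a) we have $|\omega_v|>1$. So $\omega_v$ is uniquely determined and is a holomorphic function of $\ell$. We define holomorphic functions $L_v$ of $\ell$ by
$$L_{0/1}=L_{1/0}=\ell,\qquad L_{u+w}=L_u+L_w+\Log\theta_{u+w}$$
for neighbours $u,w$. Then $\omega_v=e^{L_v}$ and
\begin{equation}\label{eq:cosh}
T_v=2\cosh L_v.
\end{equation}
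If $\ell$ is real, then all $\theta_v$ are real and positive, and so are all $L_v$.

The main result of this section is the following. We set $\gamma=\log\frac43=0.2876\ldots$.

\begin{Theorem}\label{thm:lipschitz}
Let $v=(p,q)$ and $v'=(p',q')$ belong to $V_0$, and set $\delta=n(v)-n(v')$ and $\beta=p-p'$. Then for $\re\ell\ge\log4$ we have
$$\big|L_v-L_{v'}-(\delta\ell-\gamma\beta)\big|\le\frac{13|\beta|+6|\delta|}{r}.$$
\end{Theorem}

\begin{proof}
Fix $\ell$ and write $\Delta=v-v'$. For a cone $\sigma$ spanned by neighbours $u,w$, let $\varphi_\sigma\colon\mathbb{R}^2\to\mathbb{C}$ be the linear map with $\varphi_\sigma(u)=L_u$ and $\varphi_\sigma(w)=L_w$. Let $\sigma_0$ be the cone spanned by $(0,1)$ and $(1,1)$. Then $\varphi_{\sigma_0}(\Delta)=\delta\ell+\beta\Log\theta_{1/1}$, so Lemma \ref{lem:start} gives
\begin{equation}\label{eq:first}
|\varphi_{\sigma_0}(\Delta)-(\delta\ell-\gamma\beta)|\le2|\beta|/r.
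\end{equation}

Suppose that a cone $\sigma\subseteq\sigma_0$ is split along the vector $t$, and let $\sigma'$ be one of the two new cones, spanned by $u$ and $t$, say. The map $\varphi_{\sigma'}-\varphi_\sigma$ vanishes on $u$ and takes the value $\Log\theta_t$ on $t$. It is therefore equal to $\pm\Log\theta_t\cdot\det(u,-)$. The first coordinate $u_1$ of $u$ is at most $n(u)/2$, whence
$$|\det(u,\Delta)|=|u_1\delta-n(u)\beta|\le(n(t)-1)\big(|\beta|+\tfrac12|\delta|\big).$$

Now let $\sigma$ be any cone obtained from $\sigma_0$ by successive splittings. The numbers $n(t)$ of the splitting vectors which lead to $\sigma$ are at least $3$ and strictly increasing. Set $\tau=(0.55\,r)^{-1}\le\frac5{11}$. We have
$$0.33\,r^2\sum_{n\ge3}(n-1)\tau^n=\frac{0.33}{0.55^3\,r}\cdot\frac{2-\tau}{(1-\tau)^2}
\le\frac{0.33}{0.55^3\,r}\cdot\frac{187}{36}<\frac{11}r.$$
So Lemma \ref{lem:growth}(c) shows that
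\begin{equation}\label{eq:second}
|\varphi_\sigma(\Delta)-\varphi_{\sigma_0}(\Delta)|\le\frac{11}r\big(|\beta|+\tfrac12|\delta|\big).
\end{equation}

Finally, split $\sigma_0$ finitely often until both $v$ and $v'$ span rays of the subdivision. The maps $\varphi_\sigma$ on its cones fit together to a continuous piecewise linear function on $\sigma_0$, with values $L_v$ at $v$ and $L_{v'}$ at $v'$. Integrating its derivative along the segment from $v'$ to $v$ shows that $L_v-L_{v'}$ is a convex combination of numbers $\varphi_\sigma(\Delta)$. The theorem now follows from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros and Galois conjugates}
\label{sec:uniqueness}

We can now prove Theorems \ref{thm:zeros} and \ref{thm:main}. We need the following standard consequence of the Schwarz lemma. If $G$ is holomorphic with $|G|\le M$ on the half plane $\re z>0$, and $z_1,\ldots,z_N$ are positive real zeros of $G$, listed with multiplicity, then
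\begin{equation}\label{eq:blaschke}
|G(z)|\le M\prod_{j=1}^N\Big|\frac{z-z_j}{z+z_j}\Big|\qquad\text{for }\re z>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $v\ne v'$ belong to $V_0$, and let $\delta,\beta$ be as in Theorem \ref{thm:lipschitz}. They are not both zero. We use the variable $z=\ell-\log4$ and consider
$$G(z)=\frac{L_v-L_{v'}}{z+10}.$$
Set $\ell_0=6+2i$, $z_0=\ell_0-\log4$ and $Q=|\delta\ell_0-\gamma\beta|>0$. The imaginary part shows that $Q\ge2|\delta|$. Moreover, $Q$ is at least the distance from $\gamma\beta$ to the line $\mathbb{R}\ell_0$, which is $\gamma|\beta|/\sqrt{10}$. Hence
\begin{equation}\label{eq:Q}
|\delta|\le\tfrac12Q,\qquad|\beta|\le11\,Q.
\end{equation}

{\em An upper bound.} For $\re z>0$, Theorem \ref{thm:lipschitz} gives
$$|L_v-L_{v'}|\le|\delta|(|z|+3)+3.6\,|\beta|.$$
Since $|z+10|\ge\max(|z|,10)$, we get $|G(z)|\le1.3\,|\delta|+0.36\,|\beta|\le5\,Q$.

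{\em A lower bound at $z_0$.} Here $r=e^6>400$. By Theorem \ref{thm:lipschitz} and \eqref{eq:Q},
$$|L_v-L_{v'}|\ge Q-\frac{143+3}{400}\,Q\ge0.6\,Q.$$
Since $|z_0+10|<15$, we get $|G(z_0)|\ge Q/25$.

{\em Counting the zeros.} The interval $\sqrt2\le k\le2$ corresponds to an interval of real values of $\omega$ inside $[5.65,6.86]$, and so to values of $z$ inside $[0.345,0.54]$. By \eqref{eq:cosh}, a zero of $m_v-m_{v'}$ in this interval gives a zero of $G$ of the same multiplicity. Suppose that there are $N$ such zeros $z_1,\ldots,z_N$. As $4.61<\re z_0<4.62$, each of them satisfies
$$\Big|\frac{z_0+z_j}{z_0-z_j}\Big|^2=1+\frac{4z_j\re z_0}{|z_0-z_j|^2}
\ge1+\frac{4\cdot0.345\cdot4.61}{4.275^2+4}>1.28.$$
So \eqref{eq:blaschke} gives $Q/25\le5\,Q\cdot1.28^{-N/2}$, that is, $1.28^{N/2}\le125$. Since $1.28^{20}>139$, we conclude that $N<40$.

For the last assertion, note that $m_v-m_{v'}$ has integer coefficients. If it vanishes at an algebraic number, then it vanishes at all conjugates of that number.
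\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conjugates of $\lambda_d$ are the numbers $2\cos(j\pi/d)$ with $0<j<d$ and $\gcd(j,2d)=1$. Such a number lies in $[\sqrt2,2]$ if $j\le d/4$. We may take for $j$ the number $1$, or any odd prime up to $d/4$ which does not divide $d$.

For $y\ge17$ there are at least $y/\log y$ primes up to $y$, see \cite{RS}. The number of odd primes dividing $d$ is at most $1+\log_5(d/3)$. So the number of conjugates of $\lambda_d$ in $[\sqrt2,2]$ is at least
$$\frac{d/4}{\log(d/4)}-1-\log_5(d/3).$$
This expression is increasing for $d\ge1000$ and exceeds $40$ at $d=1000$. Hence Theorem \ref{thm:zeros} applies.
\end{proof}

Since zeros were counted with multiplicity, we also obtain a weak form of the classical conjecture. Recall that the latter asserts that $v\in V_0$ is determined by $m_v(2)$.

\begin{Corollary}
A vector $v\in V_0$ is determined by the $40$ integers $m_v(2),m_v'(2),\ldots,m_v^{(39)}(2)$.
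\end{Corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other values of the parameter}
\label{sec:other}

In this section we prove Theorem \ref{thm:other}. For real $k\ge0$ we have $T_v\ge3$, so \eqref{eq:cosh} defines a positive number $L_v$. It agrees with the previous definition where both apply.

For $k=0$ the following lemma is Aigner's fixed sum conjecture, proved in \cite{LLRS}. We adapt McShane's approach by convexity \cite{McShane}.

\begin{Lemma}\label{lem:sum}
Let $k\ge0$. If $(p,q),(p',q')\in V_0$ satisfy $p+q=p'+q'$ and $p<p'$, then $m_{p/q}(k)>m_{p'/q'}(k)$.
\end{Lemma}

\begin{proof}
Let $v\in V$ be the sum of the neighbours $u$ and $w$. The neighbours of $v$ are the vectors $u+iv$ on one side and $w+jv$ on the other, where $i,j\ge0$. We claim that
\begin{equation}\label{eq:convex}
L_{u+iv}+L_{w+jv}>(i+j+1)L_v.
\end{equation}

Write $m,T,L$ for $m_v,T_v,L_v$, and set $c=3+3k$. Put $y_i=m_{u+iv}$ and $y_{-j-1}=m_{w+jv}$. For all $h\in\Z$, the definition of the polynomials and \eqref{eq:product} give
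$$y_{h+1}+y_{h-1}=Ty_h-km,\qquad y_{h+1}y_{h-1}=y_h^2+kmy_h+m^2.$$
By the first equation, $y_h=b+\alpha e^{hL}+\alpha'e^{-hL}$ with $b=km/(T-2)$ and real constants $\alpha,\alpha'$. The second equation then becomes
$$\alpha\alpha'(T^2-4)=m^2+kmb.$$
So $\alpha$ and $\alpha'$ have the same sign, and they are positive because all $y_h$ are. Since $cm\ge T$, we have $c^2\alpha\alpha'>1$ and $cb\ge k$. With $\kappa=\frac12\log(\alpha/\alpha')$ it follows that
$$cy_h-k>2\cosh(hL+\kappa).$$
Therefore $L_{u+iv}>iL+\kappa$ and $L_{w+jv}>(j+1)L-\kappa$. Adding these inequalities proves \eqref{eq:convex}.

Now split the first quadrant finitely often, symmetrically with respect to the diagonal, until $(p,q)$ and $(p',q')$ span rays. Let $F$ be the function which is linear on each cone and has the value $L_v$ at each $v\in V$ spanning a ray. We have $(u+iv)+(w+jv)=(i+j+1)v$. So \eqref{eq:convex} says that $F$ has a strictly convex bend along every interior ray.

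The restriction of $F$ to the segment from $(0,p+q)$ to $(p+q,0)$ is thus convex and symmetric, with a bend at the midpoint. Hence it is strictly decreasing on the first half of the segment, and $L_{p/q}>L_{p'/q'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
(a) Suppose that $m_v(k)=m_{v'}(k)$ for some $k\ge0$ and $v\ne v'$ in $V_0$. Then $n(v)\ne n(v')$ by Lemma \ref{lem:sum}. An induction using \eqref{eq:T} shows that, for $(p,q)\in V_0$, the polynomial $T_{p/q}$ has degree $p+q$ and leading coefficient $2^{q-p}3^p$. So the leading coefficient of $T_v-T_{v'}$ is a unit in $\Z[1/6]$, and its zero $k$ is integral over this ring.

(b) Let $I\subseteq[1,\infty)$ be an open interval. For $k\in I$ we have $\omega>4$, so the results of Section \ref{sec:estimates} apply. Consider the real analytic function
$$\rho=\frac{L_{1/1}}{L_{0/1}}=2+\frac{\Log\theta_{1/1}}{\ell}.$$
By Lemma \ref{lem:start} we have $\ell(\rho-2)\to-\gamma$ as $\ell\to\infty$. So $\rho$ is not constant, and hence not constant on $I$. Choose $k_1,k_2\in I$ and positive integers $a,b$ with $\rho(k_1)<a/b<\rho(k_2)$.

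For $N\ge2$ consider the different vectors
$$v=(1,1)+Na\,(0,1),\qquad v'=(0,1)+Nb\,(1,1)$$
in $V_0$. The bounds in Lemma \ref{lem:growth}(c) have a finite sum over $n$. For fixed $k\in I$ and $N\to\infty$ we therefore get
$$L_v-L_{v'}=N\ell\,(a-b\rho)+O(1).$$
For large $N$ this is positive at $k_1$ and negative at $k_2$. So $m_v-m_{v'}$ has a zero in $I$, and uniqueness fails there.
\end{proof}

\end{document}
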